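# Minimal models of complexes over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Thompson proved that every complex $M$ has a pure quasi-isomorphism onto a pure-minimal pure quotient. That quotient need not be minimal. We prove that, over every ring, there is a pure quasi-isomorphism from $M$ to a complex that is both minimal and pure-minimal and is a pure quotient of a direct sum of copies of $M$. We also prove a uniqueness theorem and a sharp bound on the size of pure-minimal complexes. As a consequence, the Nakamura–Thompson theorems on minimal flat cotorsion complexes extend from commutative noetherian rings of finite Krull dimension to all rings. Canonical minimal semi-flat replacements also exist over all DG rings and all ringed spaces.

## 1. Known results and new results

Modules are left modules. Complexes are homologically indexed and may be unbounded. We use the terminology of the source paper [CT].

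A complex $X$ is *pure-acyclic* if $\operatorname{Hom}_R(A,X)$ is acyclic for every finitely presented module $A$. Equivalently, $N\otimes_RX$ is acyclic for every right module $N$. A *pure quasi-isomorphism* is a chain map with pure-acyclic cone. The complex $X$ is

- *minimal* if every homotopy equivalence $X\to X$ is an isomorphism;
- *pure-minimal* if it has no nonzero pure-acyclic pure subcomplex;
- *split-minimal* if it has no nonzero contractible direct summand.

Each of the first two conditions implies the third, and neither implies the other [CT, §3].

A *semi-flat replacement* of $M$ is a semi-flat complex isomorphic to $M$ in the derived category. A module $C$ is *cotorsion* if $\operatorname{Ext}^1_R(L,C)=0$ for every flat module $L$.

### Previously known results

1. Every complex $M$ has a pure-acyclic pure subcomplex $P$ with $M/P$ pure-minimal [CT, 5.1]. Pure-minimal semi-flat replacements exist, and each such replacement $F$ satisfies $\operatorname{fd}M=\sup\{i:F_i\ne0\}$ [CT, 5.6]. These replacements are in general neither minimal nor unique.

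2. Every complex has a pure quasi-isomorphism to a complex of pure-injective modules (Šťovíček [St]). Krause's decomposition theorem [Kr, App. B], applied in the functor category, makes that complex minimal. In general this construction preserves neither flatness nor the degrees in which $M$ is concentrated.

3. Modules have minimal flat resolutions built from flat covers [BEE]. For complexes, the best result I know is that of Nakamura and Thompson [NT], building on [T]. Over a **commutative noetherian ring of finite Krull dimension**, every complex of flat cotorsion modules is the direct sum of a minimal and a contractible complex, and every complex has a minimal semi-flat replacement with cotorsion terms. Over arbitrary rings they obtain replacements with cotorsion terms, but not minimal ones. The right coherent case can be deduced from item 2, since flat cotorsion modules are then pure-injective.

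This account, and the claim of novelty, rest on my recollection of the literature. I could not run a search.

### New results

Call an isomorphism-closed class $\mathcal K$ of complexes *admissible* if it is closed under

- **(K1)** direct limits of nonempty well-ordered systems of pure quasi-isomorphisms;
- **(K2)** quotients by pure-acyclic pure subcomplexes.

Call $X\in\mathcal K$ *$\mathcal K$-minimal* if every pure quasi-isomorphism $X\to Y$ with $Y\in\mathcal K$ is a split monomorphism. This is an instance of Roig's notion of minimality; see [CT, 3.10].

**Theorem A.** *Let $M$ be a complex over any ring.*

1. *There is a pure quasi-isomorphism $M\to X$ such that*
   - *$X$ is a pure quotient of a direct sum of copies of $M$;*
   - *$X$ is pure-minimal;*
   - *every pure quasi-isomorphism $X\to X$ is an automorphism, so $X$ is minimal.*
2. *For every admissible class $\mathcal K$ containing $M$, there is a pure quasi-isomorphism $M\to X$ with $X$ $\mathcal K$-minimal. Every such $X$ has the last two properties in (1).*
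3. *Let $\mathcal B$ be a class of modules closed under direct sums and pure quotients, and let $J\subseteq\mathbb Z$ be an interval, possibly unbounded. The class $\mathcal K$ of complexes concentrated in $J$ with terms in $\mathcal B$ is admissible. For this class, the complex $X$ in (2) is unique up to isomorphism of complexes.*

In (1), if $M_n$ is zero or flat, then so is $X_n$. If $M$ is semi-flat, then so is $X$. One cannot require $X$ to be a pure quotient of finitely many copies of $M$ (Example 6.1).

Write $|X|=\sum_n|X_n|$, which is always an infinite cardinal.

**Theorem B.** *Let $\mu=|R|+\aleph_0$. If $X$ is pure-minimal and is connected to $M$ by a zigzag of pure quasi-isomorphisms, then*
$$|X|\le |M|^\mu .$$
*If $F$ is pure-minimal and semi-flat, then $|F|\le|\mathrm H_*(F)|^\mu$. Both bounds are sharp.*

**Theorem C.** *Let $R$ be any ring, and let $\mathcal F$ be the class of complexes of flat modules.*

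1. *Every complex of flat cotorsion modules is the direct sum of an $\mathcal F$-minimal complex and a contractible complex.*
2. *Every $\mathcal F$-minimal complex has cotorsion terms. For complexes of flat cotorsion modules, the conditions $\mathcal F$-minimal, minimal, pure-minimal and split-minimal are equivalent.*
3. *Every complex $M$ has a pure-minimal semi-flat replacement $F$ with cotorsion terms. It is minimal and unique up to isomorphism of complexes. Moreover,*
$$\sup\{n:F_n\ne0\}=\operatorname{fd}M,$$
$$\sup\{n:F_{-n}\ne0\}=\sup\{n:\operatorname{Ext}^n_R(L,M)\ne0\text{ for some flat module }L\}.$$

A DG module is *semi-flat* if its underlying graded module is flat and tensoring with it preserves acyclicity. A complex of sheaves of modules is *semi-flat* if its stalks are.

**Theorem D.** *Let $M$ be a DG module over any DG ring, or a complex of sheaves of modules on any ringed space. Then $M$ has a semi-flat replacement $F$ such that every quasi-isomorphism from $F$ to a semi-flat object is a split monomorphism. This replacement is unique up to isomorphism, and every quasi-isomorphism $F\to F$ is an automorphism.*

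**Sources of ideas.** Lemma 2.2 is the Zorn argument of [CT]. Proposition 2.4 is inspired by the theorem of [BEE] on pure submodules of large modules and by Kulikov's cardinality bound for reduced $p$-groups. The transfinite argument in Section 3 descends from the constructions of covers by Enochs [En] and El Bashir [EB]. The passage to an ind-completion is also in the spirit of [EB].

## 2. A size bound

Let $\mathcal A$ be a *finitely accessible* additive category. This means that $\mathcal A$ has direct limits, its finitely presented objects have a small skeleton $\Lambda$, and every object is a direct limit of objects of $\Lambda$.

By [CB, §1.4], the functor $X\mapsto\operatorname{Hom}(-,X)|_\Lambda$ identifies $\mathcal A$ with the category of flat $\Lambda$-modules, that is, flat additive functors $\Lambda^{\mathrm{op}}\to\mathrm{Ab}$. It preserves direct limits. The pure exact sequences in $\mathcal A$ are those that become short exact. We make this identification.

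As over a ring, a submodule $Y$ of a flat module $X$ is pure if and only if $X/Y$ is flat, and then $Y$ is flat too. Equivalently, every finite system of linear equations with constants in $Y$ that is solvable in $X$ is solvable in $Y$.

The set of *elements* of $X$ is
$$UX=\bigsqcup_{A\in\Lambda}\operatorname{Hom}(A,X).$$
Fix an infinite cardinal $\mu$ at least as large as the number of morphisms in $\Lambda$.

Call a functor *continuous* if it is additive and preserves direct limits. Fix a continuous functor $H:\mathcal A\to\mathrm{Ab}$. A morphism $f$ is an *equivalence* if $Hf$ is bijective. An object is *reduced* if it has no nonzero pure subobject $P$ with $HP=0$.

**Lemma 2.1.** *A continuous functor $H:\mathcal A\to\mathrm{Ab}$ sends pure exact sequences to short exact sequences. Hence the class of objects it annihilates is closed under direct sums, direct limits, pure subobjects and pure quotients.*

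*Proof.* Let $0\to X\to Y\to Z\to0$ be pure exact, and write $Z=\varinjlim A_i$ with $A_i\in\Lambda$. The pullbacks of the sequence along the maps $A_i\to Z$ split, and their direct limit is the given sequence. The functor $H$ preserves split exact sequences and direct limits, and direct limits in $\mathrm{Ab}$ are exact. ∎

**Lemma 2.2.** *Every $X$ has a pure subobject $P$ with $HP=0$ and $X/P$ reduced. The map $X\to X/P$ is an equivalence.*

*Proof.* The pure subobjects annihilated by $H$ are closed under unions of chains. Choose a maximal one, $P$. Suppose that $P'/P$ is pure in $X/P$ and $H(P'/P)=0$. Then $X/P'$ is flat, so $P'$ is pure in $X$. Lemma 2.1 gives $HP'=0$, whence $P'=P$. The last assertion also follows from Lemma 2.1. ∎

**Lemma 2.3.** *Let $X$ be a $\Lambda$-module.*

1. *Every element of $X$ lies in a pure submodule with at most $\mu$ elements.*
2. *Let $\kappa=\kappa^\mu$ be infinite. Every set of at most $\kappa$ elements lies in a pure submodule $Y$ with $|UY|\le\kappa$ and the following property: if $Y\subseteq N\subseteq X$ and $|U(N/Y)|\le\mu$, then $Y$ is a direct summand of $N$.*

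*Proof.* (1) Start with the submodule generated by the element. For each finite system with constants in the current submodule that is solvable in $X$, adjoin one solution. Repeat this $\omega$ times and take the union. At each step there are at most $\mu$ systems, up to renaming the variables.

(2) Proceed in the same way, using systems of at most $\mu$ equations. Repeat $\mu^+$ times, taking unions at limit ordinals. There are at most $\kappa^\mu=\kappa$ systems at each step, and $\mu^+\le\kappa$. Thus the union $Y$ has at most $\kappa$ elements.

Any $\mu$ elements of $Y$ occur at a single stage. So every system of at most $\mu$ equations with constants in $Y$ that is solvable in $X$ is solvable in $Y$. In particular, $Y$ is pure.

Let $N$ be as in the statement, and choose a representative $n_z\in N$ of every element $z$ of $N/Y$. For every finite linear relation $\sum z_i a_i=0$ in $N/Y$, consider the equation
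$$\sum t_{z_i}a_i=\sum n_{z_i}a_i .$$
Its right side lies in $Y$. There are at most $\mu$ such equations, and $t_z=n_z$ solves them all. Hence they have a solution $(y_z)$ in $Y$. The map $z\mapsto n_z-y_z$ respects all linear relations, so it is a homomorphism. It is a section of $N\to N/Y$. ∎

**Proposition 2.4.** *If $X$ is reduced, then $|UX|\le(|HX|+1)^\mu$.*

*Proof.* Put $\kappa=(|HX|+1)^\mu$. By continuity, each $h\in HX$ lies in the image of $H(x_h)$ for some $x_h:A_h\to X$ with $A_h\in\Lambda$. Choose $Y$ as in Lemma 2.3(2), containing all the elements $x_h$. Each morphism $x_h$ factors through $Y$, so $HY\to HX$ is surjective. By Lemma 2.1, $H(X/Y)=0$.

Suppose $Y\ne X$. By Lemma 2.3(1), $X/Y$ has a nonzero pure submodule $N/Y$ with at most $\mu$ elements. Then $N$ is pure in $X$, and $H(N/Y)=0$ by Lemma 2.1. By the choice of $Y$, we have $N=Y\oplus P$ with $P\cong N/Y$. Thus $P$ is a nonzero pure subobject of $X$ with $HP=0$, a contradiction. Hence $X=Y$. ∎

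## 3. The general existence theorem

Define admissible classes and $\mathcal K$-minimal objects in $\mathcal A$ as in Section 1, reading "equivalence" for "pure quasi-isomorphism" and "annihilated by $H$" for "pure-acyclic".

For sheaves we need a second setting. A category is *accessible* if, for some regular cardinal $\lambda$, it has $\lambda$-directed colimits and every object is such a colimit of objects from a fixed set of $\lambda$-presentable objects [AR].

**Theorem 3.1.** *Let $\mathcal A$ be an additive category with direct limits, and let $H:\mathcal A\to\mathrm{Ab}$ be continuous. Assume either that*

- **(a)** *$\mathcal A$ is finitely accessible and $\mathcal K$ is an admissible class, or that*
- **(b)** *$\mathcal A$ is accessible and $\mathcal K=\mathcal A$.*

*Then every $M\in\mathcal K$ has an equivalence to a $\mathcal K$-minimal object. Every equivalence between $\mathcal K$-minimal objects is an isomorphism. In case (a), every $\mathcal K$-minimal object is reduced.*

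*Proof.* In case (a), put $\lambda=\aleph_0$. In case (b), choose $\lambda$ such that $\mathcal A$ is $\lambda$-accessible. Let $\Lambda$ be a skeleton of the $\lambda$-presentable objects, and put $U=\bigsqcup_{A\in\Lambda}\operatorname{Hom}(A,-)$. This functor preserves $\lambda$-directed colimits. It reflects isomorphisms because $\Lambda$ is dense in $\mathcal A$.

**Step 1.** *There is a cardinal $\kappa\ge\lambda$ such that every $Y\in\mathcal K$ with $HY\cong HM$ has an equivalence to some $Y'\in\mathcal K$ with $|UY'|\le\kappa$.*

In case (a), this follows from Lemma 2.2, condition (K2) and Proposition 2.4.

In case (b), the ind-completion $\operatorname{Ind}\Lambda$ is a finitely accessible additive category. The inclusion of $\Lambda$ extends to a continuous functor $T:\operatorname{Ind}\Lambda\to\mathcal A$. Since $Y$ is a direct limit of objects of $\Lambda$, we have $Y\cong TB$ for some $B$.

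Apply Lemma 2.2 and Proposition 2.4 to $B$ and the functor $HT$. This gives an equivalence $Y\to T(B/P)$, where the size of $B/P$ is bounded in terms of $\Lambda$ and $|HM|$ alone. There is only a set of isomorphism classes of such objects $B/P$. So the cardinals $|UT(B/P)|$ have a common bound.

**Step 2.** Suppose that $M$ has no equivalence to a $\mathcal K$-minimal object. Put $\theta=\kappa^{++}$. We construct a direct system $(X_\alpha)_{\alpha\le\theta}$ of equivalences in $\mathcal K$, with $X_0=M$, such that

- $X_\delta=\varinjlim_{\alpha<\delta}X_\alpha$ for every limit ordinal $\delta$;
- $|UX_{\alpha+1}|\le\kappa$;
- $X_\alpha\to X_{\alpha+1}$ is not a split monomorphism.

At a limit ordinal, the direct limit lies in $\mathcal K$, and the structure maps into it are equivalences by continuity.

Given $X_\alpha$, our supposition says that it is not $\mathcal K$-minimal. Choose an equivalence $X_\alpha\to Y$ in $\mathcal K$ that is not a split monomorphism. Compose it with $Y\to Y'$ from Step 1. The composite is not a split monomorphism either, and we put $X_{\alpha+1}=Y'$.

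**Step 3.** We have $UX_\theta=\varinjlim_{\alpha<\theta}UX_{\alpha+1}$. Since $\theta$ is regular, a subset of $UX_\theta$ of cardinality $\kappa^+$ would lie in the image of a single $UX_{\alpha+1}$, which is impossible. Hence $|UX_\theta|\le\kappa$. By regularity again, $UX_{\alpha_0}\to UX_\theta$ is surjective for some successor ordinal $\alpha_0<\theta$.

Extend $\alpha_0$ to a strictly increasing sequence $(\alpha_i)_{i<\lambda}$ of successor ordinals below $\theta$ with the following property: any two elements of $UX_{\alpha_i}$ that become equal in $UX_\theta$ are already equal in $UX_{\alpha_{i+1}}$. This is possible because there are at most $\kappa$ pairs to consider at each step.

The ordinal $\delta=\sup_i\alpha_i$ is less than $\theta$ and has cofinality $\lambda$. Therefore
$$UX_\delta=\varinjlim_{i<\lambda}UX_{\alpha_i}.$$
By construction, $UX_\delta\to UX_\theta$ is both injective and surjective. So $X_\delta\to X_\theta$ is an isomorphism. It factors through $X_\delta\to X_{\delta+1}$, which is therefore a split monomorphism. This contradiction proves existence.

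**Step 4.** Let $f:X\to X'$ be an equivalence between $\mathcal K$-minimal objects. It has a left inverse $r$. Then $r$ is an equivalence with source $X'$, so it too has a left inverse. Thus $r$, and hence $f$, is an isomorphism.

In case (a), let $X$ be $\mathcal K$-minimal and let $P\subseteq X$ be pure with $HP=0$. Then $X\to X/P$ is an equivalence in $\mathcal K$, hence a monomorphism. So $P=0$. ∎

## 4. Proofs of Theorems A, B and D

The category of $R$-complexes is finitely accessible. Its finitely presented objects are the bounded complexes of finitely presented modules, so its purity is that of [CT, 2.4], and we may take $\mu=|R|+\aleph_0$. Pure exact sequences of complexes are degreewise pure.

We use two results of Christensen and Holm [CH].

- **(CH1)** The semi-flat complexes are the direct limits of bounded complexes of finitely generated free modules.
- **(CH2)** The acyclic semi-flat complexes are the pure-acyclic complexes of flat modules.

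Let $A$ run through representatives of the finitely presented modules, and put
$$H^{\mathrm{pur}}(X)=\bigoplus_{A,n}\mathrm H_n\operatorname{Hom}_R(A,X).$$
This functor is continuous. It annihilates exactly the pure-acyclic complexes. Its equivalences are the pure quasi-isomorphisms, and its reduced objects are the pure-minimal complexes.

The category of DG modules over a DG ring is also finitely accessible. A DG module is semi-flat exactly when it is annihilated by the following continuous functors:

- $\bigoplus_n\mathrm H_n(N\otimes-)$, for all acyclic right DG modules $N$;
- $\ker(N'\otimes-\to N\otimes-)$, for all inclusions $N'\subseteq N$ of graded right modules.

Lemma 2.1 therefore gives:

**(SF)** Semi-flat DG modules, and in particular semi-flat complexes over a ring, are closed under direct sums, direct limits, pure subobjects and pure quotients.

**Lemma 4.1.** *Let $\mathcal K$ be a class as in Theorem A(3), with pure quasi-isomorphisms as equivalences, or a class of all semi-flat objects as in Theorem D, with quasi-isomorphisms as equivalences. Let $f:L\to X$ and $g:L\to Y$ be equivalences in $\mathcal K$, with $X$ $\mathcal K$-minimal. Then there is an equivalence $u:Y\to X$ with $ug$ homotopic to $f$.*

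*Proof.* Let $W$ be the cone of $(f,-g):L\to X\oplus Y$, with inclusions $i:X\to W$ and $j:Y\to W$. The maps $if$ and $jg$ are homotopic. The map $i$ is degreewise split with cokernel $\operatorname{Cone}(-g)$, so it is an equivalence.

We have $W\in\mathcal K$, except possibly in the setting of A(3) when $J$ has a largest element $b$. In that case $W$ is concentrated in $J\cup\{b+1\}$, and for every right module $N$,
$$\mathrm H_{b+1}(N\otimes W)\cong\mathrm H_{b+1}(N\otimes X)=0.$$
Thus $W_{b+1}\to W_b$ is a pure monomorphism. The subcomplex $P=(W_{b+1}\to\partial W_{b+1})$ is contractible and degreewise pure. So $W\to W/P$ is a pure quasi-isomorphism [CT, 2.5], and $W/P\in\mathcal K$. Replace $W$ by $W/P$.

In all cases, $i$ now has a left inverse $r$. Put $u=rj$. Then $ug$ is homotopic to $rif=f$, and it follows that $u$ is an equivalence. ∎

**Proof of Theorem A.** Part (2) is Theorem 3.1(a) for $H^{\mathrm{pur}}$. The resulting complex is minimal because homotopy equivalences are pure quasi-isomorphisms.

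For any direct system, the map $\bigoplus X_i\to\varinjlim X_i$ is a pure epimorphism, since every map from a finitely presented object to the limit factors through some $X_i$. Hence every class of complexes closed under direct sums and pure quotients is admissible.

Direct sums and composites of pure epimorphisms are pure epimorphisms. So the pure quotients of direct sums of copies of $M$ form such a class, and (1) follows from (2).

The class in (3) is also closed under direct sums and pure quotients. If $M\to X$ and $M\to X'$ are as in (2), Lemma 4.1 gives an equivalence $X'\to X$. It is an isomorphism by Theorem 3.1. ∎

**Proof of Theorem B.** We have $|X|\le|UX|$, because the elements of $X_n$ are the chain maps to $X$ from the complex $R\xrightarrow{=}R$ in degrees $n,n-1$. Also,
$$|H^{\mathrm{pur}}X|=|H^{\mathrm{pur}}M|\le|M|+\mu .$$
Proposition 2.4 gives $|X|\le(|M|+\mu)^\mu=|M|^\mu$.

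By (SF) and (CH2), an acyclic pure subcomplex of $F$ is pure-acyclic, hence zero. So $F$ is reduced for $H=\bigoplus_n\mathrm H_n$, and Proposition 2.4 gives the second bound. Sharpness is shown in Example 6.2. ∎

**Proof of Theorem D.** In both settings, every object receives a quasi-isomorphism from a semi-flat one; see [Ke] for DG modules and [Sp] for sheaves. So we may assume that $M$ belongs to the class $\mathcal S$ of semi-flat objects.

For DG modules, $\mathcal S$ is admissible for $H=\bigoplus_n\mathrm H_n$ by (SF). Theorem 3.1(a) gives existence.

On a ringed space, the category of complexes of sheaves of modules is Grothendieck, hence accessible. By (CH1) and (SF), the semi-flat complexes over each stalk ring form an accessible full subcategory closed under direct limits. Accessible, accessibly embedded full subcategories are stable under inverse images by accessible functors and under set-indexed intersections [AR, Ch. 2]. Stalk functors preserve colimits, so $\mathcal S$ is an accessible additive category closed under direct limits. Theorem 3.1(b), applied to $\mathcal S$ and $H(F)=\bigoplus_{x,n}\mathrm H_n(F_x)$, gives existence.

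Two replacements $F,F'$ are joined by quasi-isomorphisms $F\leftarrow L\to F'$. After resolving $L$, we may assume that it is semi-flat. If $F$ and $F'$ are both $\mathcal S$-minimal, Lemma 4.1 and Theorem 3.1 give $F\cong F'$. The assertion about automorphisms is part of Theorem 3.1. ∎

## 5. Proof of Theorem C

We use two published theorems, valid over every ring.

- **[BCE]** The cycle modules of an acyclic complex of cotorsion modules are cotorsion.
- **[BEE]** Every module $Z$ fits into an exact sequence $0\to K\to G\to Z\to0$ with $G$ flat and $K$ cotorsion.

The class $\mathcal F$ is admissible by Theorem A(3).

**Cotorsion terms.** Let $X$ be $\mathcal F$-minimal, and let $0\to X_n\to E\to L\to0$ be exact with $L$ flat. Write $D(N)$ for the complex $N\xrightarrow{=}N$ in degrees $n,n-1$. There is a chain map $D(X_n)\to X$ that is the identity in degree $n$. Pushing out $D(X_n)\to D(E)$ along it gives an exact sequence
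$$0\to X\to Y\to D(L)\to0 .$$
Since $L$ is flat, this sequence is degreewise pure and $Y\in\mathcal F$. Since $D(L)$ is contractible, $X\to Y$ is a pure quasi-isomorphism, so it has a left inverse. In degree $n$, the composite $D(E)\to Y\to X$ is a retraction of $X_n\to E$. Thus $X_n$ is cotorsion.

**Part (1).** Let $C$ be a complex of flat cotorsion modules. Choose a pure quasi-isomorphism $f:C\to X$ with $X$ $\mathcal F$-minimal. Its cone is a pure-acyclic complex of flat cotorsion modules. The cycles of the cone are flat by purity and cotorsion by [BCE]. Therefore the short exact sequences that make up the cone split, and the cone is contractible.

Thus $f$ has a homotopy inverse $g$. Since $X$ is minimal, $fg$ is an automorphism. Hence $C\cong X\oplus\ker f$. The summand $\ker f$ is contractible because $f$ is a homotopy equivalence.

**Part (2).** An $\mathcal F$-minimal complex is minimal and pure-minimal by Theorem A. Each of these conditions implies split-minimality. By (1), a split-minimal complex of flat cotorsion modules is $\mathcal F$-minimal.

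**Existence and uniqueness in (3).** Let $F$ be semi-flat and $f:F\to Y$ a chain map. The degreewise split sequence
$$0\to Y\to\operatorname{Cone}f\to\Sigma F\to0$$
shows that $Y$ is semi-flat if and only if $\operatorname{Cone}f$ is. By (CH2), $f$ is therefore a quasi-isomorphism to a semi-flat complex if and only if it is a pure quasi-isomorphism to a complex in $\mathcal F$.

So $F$ has the property in Theorem D exactly when it is $\mathcal F$-minimal. By (2), this holds exactly when $F$ is pure-minimal with cotorsion terms. Theorem D now gives existence, uniqueness and minimality. The formula for $\operatorname{fd}M$ follows from pure-minimality by [CT, 5.6].

**The second formula in (3).** Let $F\to I$ be a semi-injective resolution. Its cone is an acyclic complex of cotorsion modules, so it has cotorsion cycles. Hence it stays acyclic under $\operatorname{Hom}_R(L,-)$ for every flat module $L$. This gives
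$$\operatorname{Ext}^n_R(L,M)\cong\mathrm H_{-n}\operatorname{Hom}_R(L,F),$$
and with it the inequality $\ge$.

For the converse, let $m$ be an integer such that $\mathrm H_i\operatorname{Hom}_R(L,F)=0$ for all $i<m$ and all flat $L$. We must show that $F_i=0$ for $i<m$.

Taking $L=R$ shows that $F$ is exact in degrees below $m$. The exact sequence
$$0\to Z_m(F)\to F_m\to Z_{m-1}(F)\to0$$
stays exact under $\operatorname{Hom}_R(L,-)$ for flat $L$. As $F_m$ is cotorsion, so is $Z_m(F)$. Thus
$$T=(\cdots\to F_{m+2}\to F_{m+1}\to Z_m(F)\to0)$$
is a complex of cotorsion modules quasi-isomorphic to $F$.

We construct a quasi-isomorphism $G\to T$, with $G$ a complex of flat cotorsion modules vanishing below degree $m$. Suppose that it has been defined in degrees below $i$, and that the module $Z\subseteq T_i\oplus G_{i-1}$ of cycles of its cone is cotorsion. This holds for $i=m$, where $Z=T_m$.

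Choose $0\to K\to G_i\to Z\to0$ as in [BEE]. Then $G_i$ is flat and cotorsion. The two components of $G_i\to Z$ define, up to sign, the chain map and the differential in degree $i$, and they make the cone exact in degree $i$. The next cycle module is the kernel of $T_{i+1}\oplus G_i\to Z$. It is an extension of $T_{i+1}$ by $K$, hence cotorsion, so the induction continues.

The complex $G$ is semi-flat, being a bounded below complex of flat modules. Its $\mathcal F$-minimal summand from (1) is a semi-flat replacement of $M$, and so is isomorphic to $F$ by uniqueness. Therefore $F_i=0$ for $i<m$. ∎

## 6. Sharpness

**Example 6.1 (infinitely many copies are needed in Theorem A).** Let $M=(\mathbb Z\xrightarrow{2}\mathbb Z)$. A pure quotient $X$ of a finite direct sum of copies of $M$ is a bounded complex of finitely generated free abelian groups. Suppose that $X$ is quasi-isomorphic to $M$. Then $X\neq0$, and multiplication by $3$ on $X$ is a quasi-isomorphism, hence a homotopy equivalence. It is not an isomorphism, so $X$ is not minimal.

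In particular, the quotient in [CT, 5.1] cannot in general be chosen minimal, and condition (K1) cannot be omitted from Theorem A(2).

**Example 6.2 (the bounds in Theorem B are attained).** Let $\nu\ge\mu$ be infinite cardinals. Let $R\subseteq\mathbb F_2^{\,\mu}$ be the ring of functions that are constant outside a finite set. It is a Boolean ring of cardinality $\mu$. So all its modules are flat, and all quasi-isomorphisms are pure.

Let $V$ be an $\mathbb F_2$-vector space of cardinality $\nu$, and put
$$M=V^{(\mu)}\subseteq E=V^\mu,\qquad X=(E\to E/M),$$
with $E$ in degree $0$. Then $X$ is semi-flat, and $M\to X$ is a pure quasi-isomorphism.

Multiplication by the coordinate idempotents shows that every nonzero submodule of $E$ meets $M$ nontrivially. An acyclic subcomplex $P\subseteq X$ satisfies $P_0\cap M=0$, so $P_0=0$ and then $P=0$. Thus $X$ is pure-minimal, and
$$|X|=\nu^\mu=|M|^\mu=|\mathrm H_*(X)|^\mu .$$

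Finally, the cotorsion condition can be dropped from the uniqueness statement in Theorem C only over perfect rings.

**Proposition 6.3.** *The following are equivalent.*

1. *$R$ is left perfect.*
2. *Pure-minimal semi-flat replacements are unique up to isomorphism.*
3. *Semi-flat replacements that are both minimal and pure-minimal are unique up to isomorphism.*

*Proof.* By Bass's theorem, (1) says that all flat modules are projective. In that case every module is cotorsion, so Theorem C gives (2). Clearly (2) implies (3).

Assume (3). A flat module, viewed as a complex in degree $0$, is semi-flat, minimal and pure-minimal. It is therefore isomorphic to its replacement from Theorem C, and so it is cotorsion. Now let $L$ be flat, and choose an exact sequence $0\to K\to P\to L\to0$ with $P$ free. The module $K$ is flat, hence cotorsion, so the sequence splits. Thus $L$ is projective. ∎
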